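\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\def\A{\mathbb A}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\Ga{\mathbb G_a}
\def\cO{\mathcal O}
\def\fg{\mathfrak g}
\def\fj{\mathfrak j}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\fu{\mathfrak u}
\def\fv{\mathfrak v}
\def\gl{\mathfrak{gl}}
\def\hn{\widehat{\mathfrak n}}
\def\hs{\widehat{\mathfrak s}}
\def\p{\partial}

\newtheorem{lmm}{Lemma}
\newtheorem{stm}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm*}{Theorem}
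\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}\sloppy

\title{On uniqueness of additive actions on complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a uniqueness criterion for additive actions on every completion of a vector space to which translations and dilations extend. This covers all complete toric varieties and flag varieties with an additive action, and all Euler-symmetric varieties. The action is unique if and only if the Lie algebra of a maximal unipotent group of automorphisms is the full prolongation of its linear isotropy algebra. Without the assumption on dilations, the criterion remains true for complete normal varieties of dimension at most three, and fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field~$\K$ of characteristic zero. Varieties are irreducible but need not be normal. An \emph{additive action} on an $n$-dimensional variety~$X$ is an effective action of the vector group~$\Ga^n$ that has an open orbit. We call its image in~$\Aut(X)$ an \emph{additive subgroup}. Two additive actions are isomorphic if their images are conjugate in~$\Aut(X)$, and uniqueness is always understood up to isomorphism.

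Hassett and Tschinkel~\cite{HT} showed that $\P^n$ carries several additive actions for every~$n\geq2$. On the other hand, the action is unique on a smooth quadric~\cite{Sh}. There is at most one on a flag variety of Picard number one other than~$\P^n$~\cite{Dev,FH1}, and Fu and Hwang~\cite{FH1} proved the same for all Fano manifolds of Picard number one, other than~$\P^n$, with a smooth variety of minimal rational tangents. Analogues for non-commutative groups are obtained in~\cite{Che,Cho} by means of Tanaka prolongation. Uniqueness of induced actions on projective hypersurfaces is studied in~\cite{AZ,Be}.

Toric varieties with an additive action are described in~\cite{AR}. Dzhunusov~\cite{Dz} proved that an additive action on a complete normal toric variety~$X$ is unique exactly when a maximal unipotent subgroup~$U\subset\Aut(X)$ has dimension~$n$, and expressed this condition through Demazure roots. The group~$U$ is studied further in~\cite{APS}, and the case of smooth toric Fano varieties in~\cite{LM}. Quadrics show that the condition $\dim U=n$ is not necessary outside the toric case. The aim of this paper is to find the condition that replaces it.

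Let $X$ be a complete variety and $V\subset\Aut(X)$ be an additive subgroup. We identify the open orbit with the vector space~$V$. The action is called \emph{graded} if the action of~$\K^\times$ on~$V$ by dilations extends to~$X$. A complete toric variety or a flag variety with an additive action has a graded one, see Section~\ref{examples}. So does every Euler-symmetric projective variety~\cite[Theorem~3.7]{FH2}; for the relation between the toric and the Euler-symmetric case see~\cite{Sha}. Another example is the blow-up of~$\P^n$ along an arbitrary subvariety of a hyperplane.

Choose a maximal unipotent subgroup $U\supset V$. Its Lie algebra~$\fu$ consists of polynomial vector fields on~$V$. Write $D\xi$ for the Jacobian matrix of a field~$\xi$, and put
\[
\fn=\{D\xi(0):\xi\in\fu\},\qquad
\hn=\{\xi\colon V\to V\text{ polynomial}: D\xi(a)\in\fn\text{ for all }a\in V\}.
\]
The space $\hn$ is the Cartan prolongation of the linear Lie algebra~$\fn$. In the graded case one can take for~$\fn$ any maximal subalgebra of nilpotent matrices in the Lie algebra of linear vector fields that extend to~$X$. Our main result is as follows.

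\begin{thm*}
Let $X$ be a complete variety of dimension~$n$ with an additive action. Assume that $X$ admits a graded additive action, or that $X$ is normal and $n\leq3$. Then the following conditions are equivalent:
\begin{enumerate}
\item the additive action on~$X$ is unique;
\item every vector field in~$\hn$ extends to~$X$;
\item $\dim U=\dim\hn$.
\end{enumerate}
The implications $(2)\Leftrightarrow(3)\Rightarrow(1)$ hold without either assumption. For every $n\geq4$ there is a smooth projective variety that satisfies~$(1)$ but not~$(2)$.
\end{thm*}

For a toric variety, $\hn$ has dimension~$n$ or is infinite-dimensional. So we recover the theorem of~\cite{Dz}, now without normality. For a complete normal threefold the criterion says that $U$ is isomorphic to~$\Ga^3$ or to a maximal unipotent subgroup of~$\SO_5$. For non-graded actions in dimension at least four we obtain only a sufficient condition, and the last assertion shows that it is not necessary.

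To illustrate the theorem, take first $X=\P^2$. Here $\fn=\K\,x\p_y$, and $\hn$ contains all fields~$f(x)\p_y$, so the action is not unique. For the three-dimensional quadric, $\fn=\K(x\p_y+y\p_z)$ and $\hn$ is spanned by~$\fn$ and the constant fields. The action is therefore unique, although $\dim U=4$.

Section~\ref{prelim} collects facts on automorphism groups and prolongations. In Section~\ref{complete} we prove the sufficiency of the criterion. Section~\ref{main} contains the two proofs of necessity and the counterexample. Applications are given in Section~\ref{examples}.

\section{Automorphism groups and prolongations}\label{prelim}

For a complete variety~$X$, the group $G=\Aut^0(X)$ is a connected algebraic group, and its Lie algebra~$\fg$ is identified with the space of derivations of~$\cO_X$, that is, of vector fields on~$X$~\cite{MO}. We use two consequences of Blanchard's lemma~\cite[Section~7.2]{Br}. First, a birational morphism $X\to Y$ of complete varieties with $Y$ normal induces an inclusion $\Aut^0(X)\subset\Aut^0(Y)$. Second, $\Aut^0(X_1\times X_2)=\Aut^0(X_1)\times\Aut^0(X_2)$ for complete $X_1$ and~$X_2$.

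Recall also that homogeneous spaces of a unipotent group are affine spaces, that its orbits on an affine variety are closed, and that its closed subgroups correspond bijectively to Lie subalgebras. Maximal unipotent subgroups of a linear algebraic group are the unipotent radicals of Borel subgroups, so they are conjugate.

\begin{lmm}\label{extend}
Let a connected algebraic group~$H$ act effectively on a dense open subset~$O$ of a complete variety~$X$. If all vector fields in $\Lie H$ extend to~$X$, then $H\subset G$.
\end{lmm}
\begin{proof}
The pairs $(g,h)$ with $g|_O=h$ form a closed subgroup scheme $\Gamma\subset G\times H$, which is smooth in characteristic zero. Its Lie algebra consists of the pairs of fields that agree on~$O$, so it maps onto~$\Lie H$. Hence the injective homomorphism $\Gamma\to H$ is an isomorphism.
\end{proof}

Let $V$ be a vector space with coordinates $x_1,\ldots,x_n$, and $\fv$ be the space of constant vector fields on~$V$. A field is \emph{homogeneous of degree}~$k$ if its coefficients are forms of degree~$k+1$.

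\begin{defn}
The \emph{prolongation} of a Lie subalgebra $\fs\subset\gl(V)$ is the space~$\hs$ of polynomial vector fields~$\xi$ such that $D\xi(a)\in\fs$ for all $a\in V$.
\end{defn}

It is a Lie algebra, since $D[\xi,\eta]=\xi(D\eta)-\eta(D\xi)+[D\eta,D\xi]$. It is graded by degree: $\hs=\bigoplus_{k\geq-1}\fs^{(k)}$, where $\fs^{(-1)}=\fv$ and $\fs^{(0)}=\fs$. For $k\geq1$, the space $\fs^{(k)}$ consists of the fields of degree~$k$ whose partial derivatives lie in~$\fs^{(k-1)}$. The next fact is classical, see~\cite{GQS}.

\begin{stm}\label{rankone}
If $\fs$ contains no matrix of rank one, then $\dim\hs<\infty$.
\end{stm}
\begin{proof}
The graded dual of~$\hs$ is the quotient of the $\Sym V$-module $\Sym V\otimes V^*$ by the submodule generated by $\fs^\perp\subset V\otimes V^*$. Its fibre at $\ell\in V^*$ is dual to $\{a\in V:\ell\otimes a\in\fs\}$. So this finitely generated module is supported at the origin.
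\end{proof}

Vector fields $\sum f_i\p_i$ and automorphisms $x_i\mapsto x_i+f_i$ with $f_i\in\K[x_1,\ldots,x_{i-1}]$ are called \emph{triangular}. Given positive integer weights $\omega=(\omega_1,\ldots,\omega_n)$ of the variables, assign to $x^m\p_i$ the weight $\langle\omega,m\rangle-\omega_i$. Let $\fj_\omega$ be the span of such fields of negative weight. This is the Lie algebra of the unipotent algebraic group~$J_\omega$ of automorphisms $x_i\mapsto x_i+(\text{terms of smaller weight})$. Every finite-dimensional space of triangular fields lies in~$\fj_\omega$ when $\omega_1\ll\ldots\ll\omega_n$.

\section{Complete varieties admitting an additive action}\label{complete}

Let $X$ be a complete variety and $V\subset G$ be an additive subgroup with open orbit~$O$. We fix a point $0\in O$, identify $O$ with~$V$, and write $\tau_a$ for the translation by~$a$. The centre of~$G$ commutes with~$V$, so it preserves~$O$ and acts there by translations. Thus the kernel of the adjoint representation of~$G$ is affine, and $G$ is a linear algebraic group.

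Fix a maximal unipotent subgroup $U\subset G$ containing~$V$. The $U$-orbit of~$0$ is an affine space in which the $V$-orbit~$O$ is both open and closed. Hence $U$ preserves~$O$. For the same reason every additive subgroup that preserves~$O$ acts on it simply transitively.

Let $N\subset\GL(V)$ be the group of differentials at~$0$ of the elements of~$U$ that fix~$0$. It is unipotent with Lie algebra~$\fn$. We choose linear coordinates in which $\fn$ consists of triangular fields. Let $\widehat N$ be the set of polynomial maps $\psi\colon V\to V$ with $D\psi(a)\in N$ for all~$a$. Such maps are triangular automorphisms, and they form a group by the chain rule.

\begin{lmm}\label{triangular}
We have $U\subset\widehat N$ and $\fu\subset\hn$. Every triangular vector field that extends to~$X$ belongs to~$\fu$.
\end{lmm}
\begin{proof}
For $g\in U$ and $a\in V$, the element $\tau_{-g(a)}\,g\,\tau_a$ of~$U$ fixes~$0$ and has differential~$Dg(a)$ there. This gives both inclusions. Let a triangular field~$\xi$ extend to~$X$, and choose $\omega$ with $\fu+\K\xi\subset\fj_\omega$. By Lemma~\ref{extend}, the subalgebra $\fg\cap\fj_\omega$ corresponds to a unipotent subgroup of~$G$. This subgroup contains~$U$, so it equals~$U$.
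\end{proof}

As in~\cite[Proposition~2.4]{FH1}, we compare two actions through their orbit maps.

\begin{lmm}\label{orbitmap}
Every additive subgroup $V'\subset U$ has the form $\psi V\psi^{-1}$, where $\psi\in\widehat N$, $\psi(0)=0$, and $D\psi(0)=\mathrm{id}$.
\end{lmm}
\begin{proof}
Choose an isomorphism $V\to V'$, $a\mapsto g_a$, such that the map $\psi(a)=g_a(0)$ has identical differential at~$0$. Then $\psi(a+b)=g_a(\psi(b))$, that is, $g_a=\psi\tau_a\psi^{-1}$. Differentiating in~$b$ at~$0$, we get $D\psi(a)=Dg_a(0)\in N$.
\end{proof}

\begin{defn}
The pair $(V,U)$ is \emph{saturated} if $\fu=\hn$.
\end{defn}

By Lemma~\ref{triangular}, each of conditions (2) and (3) in the Introduction means that $(V,U)$ is saturated.

\begin{stm}\label{sufficient}
If $(V,U)$ is saturated, then every pair consisting of an additive subgroup and a maximal unipotent subgroup containing it is $G$-conjugate to~$(V,U)$. In particular, the additive action on~$X$ is unique.
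\end{stm}
\begin{proof}
The group $\widehat N$ is the union of the closed subgroups $\widehat N\cap J_\omega$ of the groups $J_\omega\supset U$. Each of them contains~$U$ and has Lie algebra inside $\hn=\fu$. Hence $\widehat N=U$, and by Lemma~\ref{orbitmap} all additive subgroups of~$U$ are $U$-conjugate. It remains to use the conjugacy of maximal unipotent subgroups.
\end{proof}

So the property does not depend on the pair, and we may call the variety~$X$ itself saturated.

\begin{lmm}\label{product}
Let $X_1$ and $X_2$ be complete varieties with additive actions. If both actions are unique, then so is the additive action on $X_1\times X_2$. The product is saturated if and only if both factors are.
\end{lmm}
\begin{proof}
Take $V=V_1\times V_2$ and $U=U_1\times U_2$. The matrices in $N=N_1\times N_2$ are block diagonal, so $\widehat N=\widehat N_1\times\widehat N_2$ and $\hn=\hn_1\oplus\hn_2$. By Lemma~\ref{orbitmap}, each additive subgroup of~$U$ is a product of additive subgroups of $U_1$ and~$U_2$.
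\end{proof}

\section{Main results}\label{main}

The Theorem from the Introduction is the union of Proposition~\ref{sufficient} and Theorems~\ref{graded}, \ref{threefold}, and~\ref{counter} below.

Suppose first that $V$ is graded, and let $\delta_t\in G$ be the dilation by~$t$. Denote by $\fg_0\subset\gl(V)$ the Lie algebra of linear fields that extend to~$X$. Let $\fn$ be any maximal subalgebra of~$\fg_0$ consisting of nilpotent matrices. By Lemma~\ref{extend}, the connected solvable group $V\rtimes(\K^\times\times\exp\fn)$ lies in~$G$. We take for~$U$ the unipotent radical of a Borel subgroup containing it. The dilations normalize~$U$, so $\fu=\bigoplus_{k\geq-1}\fu_k$ is graded by degree. We have $\fu_{-1}=\fv$, and $\fu_0=\fn$ by maximality. Hence the notation~$\fn$ agrees with that of Section~\ref{complete}.

\begin{theorem}\label{graded}
Let $X$ be a complete variety with a graded additive action. The following conditions are equivalent:
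\begin{enumerate}
\item the additive action on~$X$ is unique;
\item the variety $X$ is saturated;
\item every homogeneous vector field of degree $k\geq1$ whose partial derivatives lie in~$\fu$ belongs to~$\fu$.
\end{enumerate}
\end{theorem}

Condition (3) is vacuous when $\fu_{k-1}=0$, so it amounts to a finite computation in linear algebra.

\begin{proof}
If $\fu_{k-1}=\fn^{(k-1)}$, then condition~(3) in degree~$k$ says that $\fu_k=\fn^{(k)}$. Thus $(2)\Leftrightarrow(3)$ follows by induction on~$k$. Implication $(2)\Rightarrow(1)$ is Proposition~\ref{sufficient}.

To prove $(1)\Rightarrow(2)$, assume that $\fu\neq\hn$. We first construct a second action. Choose $\omega$ such that $\fu$ is a proper subalgebra of the nilpotent Lie algebra $\hn\cap\fj_\omega$. Its normalizer in this algebra is strictly larger than~$\fu$ and is stable under dilations. So there is a homogeneous field
\[
\varphi\in\fn^{(k)}\setminus\fu\quad\text{with}\quad[\varphi,\fu]\subset\fu .
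\]
Since $\fu$ contains $\fv$ and~$\fn$, we have $k\geq1$. The automorphism $\psi=\exp\varphi\in J_\omega$ of~$O$ normalizes~$U$. Therefore $V'=\psi V\psi^{-1}$ lies in~$U$ and is an additive subgroup of~$\Aut(X)$.

Now suppose that $gVg^{-1}=V'$ for some $g\in\Aut(X)$. Both groups have the open orbit~$O$, so $g$ preserves~$O$. The automorphism $\psi^{-1}g$ of~$O$ normalizes the translations and hence is affine. After multiplying~$g$ on the right by a translation, we may assume that $g|_O=\psi\circ\ell$ with $\ell\in\GL(V)$. Consider the morphism
\[
c\colon\K^\times\to G,\qquad c(t)=\delta_t^{-1}\,(g\,\delta_t\,g^{-1}).
\]
As $\ell$ commutes with dilations and $\varphi$ has degree~$k$, we obtain
\[
c(t)|_O=\delta_t^{-1}\psi\,\delta_t\,\psi^{-1}=\exp\big((t^k-1)\varphi\big).
\]
The derivative of~$c$ at $t=1$ is a vector field on~$X$ that restricts to~$k\varphi$ on~$O$. Then $\varphi\in\fu$ by Lemma~\ref{triangular}, a contradiction. Thus $V$ and $V'$ are not conjugate.
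\end{proof}

The second action constructed in~\cite{Dz} corresponds to a field~$\varphi$ proportional to $x_2^{d+1}\p_1$ in the notation of that paper.

\smallskip

We now drop the assumption on dilations.

\begin{theorem}\label{threefold}
Let $X$ be a complete normal variety of dimension $n\leq3$ with an additive action. The action is unique if and only if $X$ is saturated. For $n=3$ this happens if and only if $U$ is isomorphic to~$\Ga^3$ or to a maximal unipotent subgroup of~$\SO_5$.
\end{theorem}

We prepare the proof with three lemmas. Let $P\subset\Aut(X)$ be the stabilizer of the set~$O$. If the additive action is unique, then all additive subgroups of~$P$ are $P$-conjugate, because they all have the open orbit~$O$.

\begin{lmm}\label{algebraic}
If $X$ is complete and normal, then $P$ is a linear algebraic group acting regularly on~$X$.
\end{lmm}
\begin{proof}
The complement of the affine set~$O$ is a divisor~$\Delta$. For large~$m$, the $P$-stable space $E=H^0(X,\cO_X(m\Delta))$ generates~$\K[O]$. The closure~$\overline P$ of~$P$ in~$\GL(E)$ acts on~$O$. Let $W\subset\overline P\times X\times X$ be the closure of the graph of this action. Over a dense open subset of~$\overline P$, the family~$W$ is flat and its fibre~$W_g$ is the reduced closure of the graph of~$g|_O$. If $g$ in this subset belongs to~$P$, then both projections $W_g\to X$ are isomorphisms. Since the families are proper and flat, both projections $W\to\overline P\times X$ are isomorphisms over a neighbourhood of~$g$. So the dense subgroup~$P$ contains a non-empty open subset of~$\overline P$ over which the action is regular. The claim follows by translating this subset.
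\end{proof}

In the next two lemmas $X$ is a complete normal threefold with a unique additive action.

\begin{lmm}\label{solvable}
If $P^0$ is solvable, then $\fn$ contains no matrix of rank one.
\end{lmm}
\begin{proof}
Here $U$ is the unipotent radical of~$P$. The Lie algebras of additive subgroups of~$U$ form one $P$-orbit in the Grassmannian of~$\fu$. Each connected component of this orbit maps onto a torus with $U$-orbits as fibres. Hence any morphism from~$\A^1$ to the orbit lands in a single $U$-orbit. Denote the triangular coordinates by $x,y,z$. Passing to tangent vectors at~$\fv$, we get the following property.
\begin{itemize}
\item[$(*)$] Let $\eta_1,\eta_2\in\fu$. If for all $t\in\K$ the fields $\p_x+t\eta_1$, $\p_y+t\eta_2$, $\p_z$ commute and are independent at~$0$, then there is $\xi\in\fu$ such that $[\p_x,\xi]-\eta_1$ and $[\p_y,\xi]-\eta_2$ are constant fields.
\end{itemize}

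The elements of~$\fu$ have the form $c\,\p_x+f(x)\p_y+g(x,y)\p_z$. Let $e$ be the largest degree of~$f$ that occurs. Put
\[
M=\{g\in\K[x,y]: g\,\p_z\in\fu\},\qquad M^+=\{F\in\K[x,y]: F_x,F_y\in M\}.
\]
The finite-dimensional space $M$ contains~$1$ and is stable under differentiation. Let $I\subset\K[\p_x,\p_y]$ be its annihilator and $\fm=(\p_x,\p_y)$. By Macaulay duality, $M$ and $M^+$ are the spaces of all polynomials killed by $I$ and by~$\fm I$, respectively. So $M^+/M$ is dual to $I/\fm I$. As $I$ is $\fm$-primary,
\begin{equation}\label{two}
\dim M^+/M\geq2 .
\end{equation}
Property $(*)$ with $\eta_1=F_x\p_z$ and $\eta_2=F_y\p_z$ shows that
\begin{equation}\label{affine}
\text{for each $F\in M^+$ there is $\xi\in\fu$ such that $\xi-F\p_z$ is an affine field.}
\end{equation}

If $e=0$, then \eqref{affine} gives $M^+\subset M+\langle x,y\rangle$. By~\eqref{two}, the space~$M$ contains no polynomial of degree one. Hence $M=\K$, $\fu=\fv$, and $\fn=0$.

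Let $e\geq1$. Taking brackets with~$\p_x$, we find a field $h=x\p_y+g\,\p_z$ in~$\fu$. Then $g\in M^+$, the space~$M$ is stable under~$x\p_y$, and $M^+\subset M+\langle x,y,g\rangle$ by~\eqref{affine}.

\smallskip
\emph{Step 1: $M\subset\K[x]$.} We may assume that $M\neq\K$. Then $M$ contains a non-zero linear form, and so $x\in M$ by stability under~$x\p_y$. Now \eqref{two} gives
\[
M^+=M\oplus\K y\oplus\K g .
\]
Since $x\in M$ and $y\notin M$, we have $I+\fm^2=(\p_y)+\fm^2$. Therefore
\[
I=\big(\p_y-p(\p_x),\ \p_x^{\,d+1}\big),
\]
where $d\geq1$ and $p\in\langle t^2,\ldots,t^d\rangle$. The operator $\p_x^{\,d+1}$ kills $M$ and~$y$ but does not kill~$M^+$, so $\p_x^{\,d+1}g\neq0$.

We must show that $p=0$. Otherwise let $k\leq d$ be the order of~$p$ at zero. The commutator $[\p_y-p(\p_x),x\p_y]=-p'(\p_x)\p_y$ kills~$M$. Hence $t^{d+1}$ divides~$pp'$, that is, $2k\geq d+2$. It follows that $\p_y^2\equiv p(\p_x)^2\equiv0$ modulo~$\fm I$, so $g$ has degree at most one in~$y$. Further, $\p_yM\neq0$, so $\p_yM$ contains~$1$ and $M$ contains a polynomial in $y+\K[x]$. Subtracting from~$g$ a multiple of this polynomial and a constant, we may assume that $g=xb$ with $b\in\K[x,y]$.

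The function~$x$ does not vanish along any prime divisor in $X\setminus O$, because $\p_x$ preserves the ideal of such a divisor and $\p_x(x)=1$. Thus the field
\[
b\,\p_z=x^{-1}h-\p_y
\]
is regular on~$O$ and at the generic points of~$X\setminus O$. By normality it extends to~$X$, so $b\in M$ by Lemma~\ref{triangular}.

Since $g\in M^+$, the polynomial $(\p_y-p(\p_x))(xb)=-p'(\p_x)b$ is constant. Then $\p_xp'(\p_x)b=0$, and hence $\p_x^{\,k}b=0$. On the other hand, $(d+1)\p_x^{\,d}b=\p_x^{\,d+1}g\neq0$. This contradicts $k\leq d$.

\smallskip
\emph{Step 2.} We now have $M=\langle1,x,\ldots,x^d\rangle$ for some $d\geq0$. Take a field in~$\fu$ with zero $\p_x$-component and $\deg f=e$. Its bracket with~$\p_y$ lies in~$M\p_z$, so it has the form
\[
\eta=f(x)\p_y+\big(q(x)y+r(x)\big)\p_z,\qquad q\in M .
\]
If $q=a'$ for some $a\in M$, then $(*)$ applies to $\eta_1=\eta$ and $\eta_2=a\,\p_z$. It gives a field in~$\fu$ whose $\p_y$-component has degree~$e+1$, which is impossible. So $q\neq0$ and $\deg q=d$.

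From $(\ad\p_x)^e\eta\in\fu$ we get $q^{(e)}y+r^{(e)}\in M$, whence $d<e$. The field
\[
[\eta,[\p_x,\eta]]=(fq'-f'q)\,\p_z
\]
also lies in~$\fu$, and its coefficient has degree exactly $e+d-1$. Therefore $e=1$ and $d=0$. So $q$ is a non-zero constant, $r'$ is constant, and $\fu=\fv\oplus\K\eta$. The matrix $D\eta(0)$ spans~$\fn$ and has rank two.
\end{proof}

\begin{lmm}\label{nonsolvable}
If $P^0$ is not solvable, then $\fn$ contains no matrix of rank one.
\end{lmm}
\begin{proof}
Let $R\subset U$ be the unipotent radical of~$P$ and $\fr=\Lie R$. The algebra $\K[O]^R$ is a module over the reductive group~$P^0/R$, and its $U$-invariants are constants. Hence $\K[O]^R=\K$. As $R$ is unipotent and $O$ is affine, $R$ has a dense orbit on~$O$ and so acts transitively. It follows that the stabilizer of~$0$ in~$P^0$ is $L\ltimes R_0$, where $L$ is a Levi subgroup of~$P^0$ and $R_0\subset R$. The non-trivial semisimple group $S=[L,L]$ acts faithfully on~$T_0O$. Thus $S$ is $\SO_3$, $\SL_3$, or $\SL_2$ acting on $\K^2\oplus\K$.

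If $S=\SO_3$, then $T_0O$ is a simple $S$-module. So $R_0$ acts on it trivially and the centre of~$L$ acts by scalars. Then $\fn\subset\mathfrak{so}_3$, and we are done. We show that the other two cases do not occur.

We claim that in these cases $O$ has polynomial coordinates $x,y,z$ such that $\p_x,\p_y,\p_z\in\fr$ and $x\p_y\in\Lie S$. The centre~$Z$ of~$R$ acts freely on~$O$, so $\Lie Z$ is a non-zero $S$-submodule of~$T_0O$. If it is all of~$T_0O$, then $R=Z$ acts simply transitively, $S$ acts linearly on $O\simeq Z$, and the claim holds.

Otherwise $S=\SL_2$, and the tangent space of $Y=O/Z$ at the image of~$0$ is a simple $S$-module. The same argument applied to the image of~$R$ in $\Aut(Y)$ shows that $Y$ is a vector space on which $R$ acts by translations and $S$ acts linearly. Since $Y$ is affine and $S$ is reductive, the $Z$-torsor $O\to Y$ has an $S$-equivariant section. Thus $O\simeq Y\oplus Z$ as an $S$-variety, and
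\[
Z\subset\fr\subset Y\oplus(\K[Y]\otimes Z),
\]
where $\fr$ projects onto the space~$Y$ of constant fields. Choose coordinates in which $S$ acts on $x,y$ in the standard way and fixes~$z$. By complete reducibility, $\fr$ contains an $S$-submodule that projects isomorphically onto~$Y$.

If $\dim Z=2$, then $\K[z]\otimes Z$ has no non-zero invariants, so this submodule is~$\K\p_z$ and the claim holds. If $\dim Z=1$, the submodule is spanned by
\[
\xi_1=\p_x+cy\,\p_z,\qquad\xi_2=\p_y-cx\,\p_z
\]
for some $c\in\K$. If $\fr$ contains $F(x,y)\p_z$ with $F$ non-constant, then brackets with $\xi_1,\xi_2$ and the action of~$S$ give $x\p_z,y\p_z\in\fr$, and the claim holds again. Otherwise $\langle\xi_1,\xi_2,\p_z,x\p_y\rangle$ is the Lie algebra of a maximal unipotent subgroup of~$P$. This subgroup contains a conjugate of~$V$, so for some $\alpha,\beta\in\K$ we have
\[
0=[\xi_1+\alpha x\p_y,\ \xi_2+\beta x\p_y]=-2c\,\p_z+\beta\xi_2 .
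\]
Hence $c=0$, and the claim is proved.

The subalgebras $\langle\p_x,\p_y,\p_z\rangle$ and $\langle\p_x+x\p_y,\p_y,\p_z\rangle$ of $\fr+\K\,x\p_y$ define two additive subgroups of~$P$. The first lies in the normal subgroup~$R$ and the second does not. This contradicts uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
Sufficiency is Proposition~\ref{sufficient}. For necessity, Lemma~\ref{product} allows us to multiply~$X$ by a power of~$\P^1$ and assume that $n=3$. By Lemmas \ref{solvable} and~\ref{nonsolvable}, the algebra~$\fn$ contains no matrix of rank one. Every two-dimensional space of strictly triangular $3\times3$ matrices contains such a matrix. So either $\fn=0$, or $\fn=\K A$ with $A$ of rank two.

In the second case a field $\varphi\in\fn^{(1)}$ satisfies $D\varphi(a)=\ell(a)A$ for a linear form~$\ell$. Symmetry of second derivatives gives $\ell(a)Ab=\ell(b)Aa$, so $\ell=0$. In both cases $\hn=\fv\oplus\fn$. As $\fu\subset\hn$ contains~$\fv$ and projects onto~$\fn$, we get $\fu=\hn$. Moreover, $U$ is either $\Ga^3$ or the four-dimensional unipotent group of nilpotency class three, which is a maximal unipotent subgroup of~$\SO_5$.

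Conversely, if $U$ is one of these two groups, then $V$ has codimension at most one in~$U$ and is normal. So $U=V\rtimes N$, where $\fn$ is zero or is spanned by a matrix of rank two. We have just seen that $X$ is then saturated.
\end{proof}

The next result shows that Theorem~\ref{threefold} does not extend to higher dimensions. It also shows that the dilations in Theorem~\ref{graded} cannot be replaced by a one-parameter group with arbitrary positive weights.

\begin{theorem}\label{counter}
For every $n\geq4$ there is a smooth projective variety~$X$ of dimension~$n$ with a unique additive action and $\dim\hn=\infty$. Moreover, an $(n-1)$-dimensional subtorus of~$\GL(V)$ acts on~$X$ and contains the one-parameter subgroup with weights $(1,2,1,\ldots,1)$.
\end{theorem}
\begin{proof}
Multiplying by copies of~$\P^1$ and using Lemma~\ref{product}, we reduce to $n=4$. Consider $Y=\P(1,2,5)\times\P(1,2,3)$. Let $O=\A^2\times\A^2$ be the chart where both coordinates of weight one are non-zero, with affine coordinates $(x,y)$ and~$(z,w)$. The group $\Aut^0(Y)$ is solvable, and its unipotent radical~$\widetilde U$ has Lie algebra $\fv\oplus\langle x\p_y,\,x^2\p_y,\,z\p_w\rangle$. Let $U\subset\widetilde U$ be the subgroup of codimension one with Lie algebra
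\[
\fu=\fv\oplus\langle x\p_y,\ \xi\rangle,\qquad \xi=x^2\p_y+z\p_w .
\]
Put $q=x^2w-yz$, and let $T$ be the three-dimensional diagonal torus that preserves the line~$\K q$. It contains the subgroup with weights $(1,2,1,1)$. We have $\xi(q)=0$ and $x\p_y(q)=-xz$, so the space
\[
F=\langle1,\ x,\ y,\ z,\ w,\ x^2,\ xz,\ xw,\ q\rangle
\]
is stable under $T\ltimes U$. Let $X$ be an equivariant projective resolution of the closure of~$O$ in $Y\times\P(F^*)$ that is an isomorphism over~$O$, see~\cite[Chapter~3]{Kol}.

We check that $U$ is a maximal unipotent subgroup of~$\Aut^0(X)$. Since $\Aut^0(X)\subset\Aut^0(Y)$, the only alternative is that $\widetilde U$ acts on~$X$. Let $\Delta$ be the pullback to~$X$ of the hyperplane defined by $1\in F$. The sheaf~$\cO_X(\Delta)$ is generated by~$F$. The divisor~$\Delta$ is supported on $X\setminus O$, so it would be $\widetilde U$-invariant. Then $z\p_w(q)=x^2z$ would be a section of~$\cO_X(\Delta)$. Hence along any polynomial curve $\gamma\colon\A^1\to O$ its pole at infinity would be no larger than that of some element of~$F$. But for $\gamma(t)=(t,t^2,t,t)$ all elements of~$F$ have degree at most~$2$ in~$t$, while $x^2z$ has degree~$3$. So $U$ is maximal.

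It follows that $\fn=\langle x\p_y,z\p_w\rangle$ and $\dim\hn=\infty$. By Lemma~\ref{orbitmap}, an additive subgroup $V'\subset U$ equals $\psi V\psi^{-1}$, where
\[
\psi(x,y,z,w)=(x,\ y+f(x),\ z,\ w+g(z)),\qquad f\in x^2\K[x],\quad g\in z^2\K[z].
\]
The Lie algebra of~$V'$ contains $\p_x+f'(x)\p_y$ and $\p_z+g'(z)\p_w$. These fields lie in~$\fu$ only if $f=cx^2$ and $g=0$. In this case the element $\exp(c\xi)=\psi\circ\exp(cz\p_w)$ of~$U$ conjugates $V$ to~$V'$, since the linear map $\exp(cz\p_w)$ normalizes~$V$. Thus the additive action on~$X$ is unique.
\end{proof}

\section{Corollaries and examples}\label{examples}

We use the notation introduced before Theorem~\ref{graded}. For a large class of varieties the criterion can be read off from matrices of rank one.

\begin{corollary}\label{reductive}
Let $X$ be a complete variety with a graded additive action. If $\fg_0$ contains a nilpotent matrix of rank one, then the additive action is not unique. If $V$ is a semisimple $\fg_0$-module, the converse holds as well.
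\end{corollary}
\begin{proof}
We can choose~$\fn$ to contain a given nilpotent matrix $\ell\otimes a$. Then $\hn$ contains all fields~$\ell^k\p_a$, so $X$ is not saturated and Theorem~\ref{graded} applies.

Now let $V$ be semisimple, and let $\fg_0$ have no nilpotent matrix of rank one. The algebra $\fs=[\fg_0,\fg_0]$ is semisimple and contains~$\fn$. Its elements are traceless, so none of them has rank one, and $\dim\hs<\infty$ by Proposition~\ref{rankone}. The kernel of the Killing form of~$\hs$ is a graded solvable ideal. Its component of degree zero is a solvable ideal of~$\fs$ and so vanishes. Taking partial derivatives, we see that its component of degree one vanishes too.

Let $\varphi\in\fn^{(1)}$ and $a\in\fv$. Both fields lie in some~$\fj_\omega$, so $\ad\varphi\circ\ad a$ lowers weights and is nilpotent. Thus $\varphi$ is orthogonal to~$\fv$, and by degree reasons to all of~$\hs$. Hence $\fn^{(1)}=0$ and $\hn=\fv\oplus\fn=\fu$.
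\end{proof}

\begin{corollary}\label{toric}
Let $X$ be a complete toric variety, not necessarily normal, that admits an additive action. The action is unique if and only if $\dim U=\dim X$.
\end{corollary}
\begin{proof}
Choose~$U$ normalized by the acting torus~$T$. The open $U$-orbit is a $T$-stable affine space, so it has coordinates in which $T$ is the diagonal torus. The algebra~$\fu$ is spanned by $T$-eigenvectors and spans the tangent space at the origin. An eigenvector that does not vanish at the origin is proportional to some~$\p_i$. Hence $U$ contains the group~$V$ of translations, and $V$ is graded. The algebra~$\fn$ is $T$-stable, so it is spanned by off-diagonal matrix units. If $\fn\neq0$, then $\dim U>\dim X$ and the action is not unique by Corollary~\ref{reductive}. If $\fn=0$, then $\hn=\fv=\fu$.
\end{proof}

For normal~$X$, the field $x_j\p_i$ with $i\neq j$ extends exactly when its weight is a Demazure root. This turns Corollary~\ref{toric} into the combinatorial criterion of~\cite{Dz}.

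\begin{example}
Let $X$ be a flag variety with an additive action. By~\cite{A1}, the stabilizer of a point in~$\Aut^0(X)$ has a commutative unipotent radical. The opposite radical~$V$ is a graded additive subgroup, and $\fg_0$ is a Levi subalgebra. Suppose that $X$ has Picard number one, so that $V$ is a simple $\fg_0$-module. A nilpotent matrix $\ell\otimes a\in\fg_0$ of rank one makes the highest weight orbit in~$\P(V)$ a cone with vertex~$[a]$. This orbit is smooth and spans~$\P(V)$, so it equals~$\P(V)$, which happens only for $X=\P^n$. Thus Corollary~\ref{reductive} gives a new proof of the uniqueness results for quadrics and flag varieties from~\cite{Sh,Dev,FH1}.
\end{example}

Let $F\subset\K[V]$ be a finite-dimensional graded subspace that is stable under differentiation and contains all polynomials of degree at most one. Let $X_F$ be the closure of the image of~$V$ in~$\P(F^*)$. Over the complex numbers these are exactly the Euler-symmetric projective varieties~\cite[Theorem~3.7]{FH2}.

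\begin{corollary}
Let $\fn$ be a maximal subalgebra of nilpotent matrices in the stabilizer of~$F$ in~$\gl(V)$. All additive actions on~$X_F$ by projective transformations are projectively equivalent if and only if $\xi(F)\subset F$ for every $\xi\in\hn$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{graded} remains valid if $\Aut(X)$ is replaced by a closed subgroup containing~$V$ and the dilations, and $\fg$ is replaced by its Lie algebra. We take the group of projective automorphisms of~$X_F$. If such an automorphism preserves~$O$, then it preserves the hyperplane defined by $1\in F$, the only hyperplane disjoint from~$O$. Hence it preserves $F\subset\K[O]$. Conversely, an automorphism of~$O$ preserving~$F$ induces a projective automorphism of~$X_F$. So saturation means that $\hn$ preserves~$F$.
\end{proof}

Our last example shows that the higher prolongations cannot be omitted: uniqueness is not determined by the linear algebra~$\fg_0$.

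\begin{example}
Let $Q$ be a smooth quadric of dimension $m\geq3$ with open cell~$W$, and let $\mathfrak{co}(W)=\mathfrak{so}(W)\oplus\K$. It is classical that $\mathfrak{so}(W)^{(1)}=0$ and that the prolongation of $\mathfrak{co}(W)$ is $H^0(Q,T_Q)$, see~\cite[Chapters~I and~IV]{Kob}. Let $X$ be the projective bundle of lines in $\cO_Q\oplus T_Q$. It contains $V=TW=W\oplus W$ with vector coordinates~$(x,y)$. The bundle $T_Q$ is simple and $H^0(Q,\Omega_Q)=0$. Hence, by Blanchard's lemma, $\fg$ is spanned by the fields
\[
a(x)\p_x+(Da(x)y)\p_y,\qquad b(x)\p_y,\qquad y\p_y,\qquad\text{where } a,b\in H^0(Q,T_Q).
\]
So $V$ is a graded additive subgroup, and $\fg_0$ consists of the matrices
\[
\begin{pmatrix}A&0\\ B&A+\lambda\end{pmatrix},\qquad A,B\in\mathfrak{co}(W),\quad\lambda\in\K .
\]
None of them has rank one. The subalgebra~$\fn$ is given by $\lambda=0$ and the condition that $A$ lies in a maximal subalgebra of nilpotent matrices in~$\mathfrak{so}(W)$. Since $\mathfrak{so}(W)^{(1)}=0$, each field in~$\hn$ has the form $(Ax+c)\p_x+(Ay+b(x))\p_y$, where $Db$ takes values in~$\mathfrak{co}(W)$. All these fields extend to~$X$. Thus the additive action on~$X$ is unique, although $\fu_1\neq0$ and so $V$ is not normal in~$U$.

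Let $X'$ be a resolution of the closure of~$V$ in $X\times\P^{2m}$, equivariant for the connected group with Lie algebra $\fv\oplus\fg_0$. Every vector field on~$X'$ descends to both factors, so $X'$ has the same algebra~$\fg_0$. The non-zero fields $b(x)\p_y\in\fn^{(1)}$ do not extend to~$\P^{2m}$, hence they do not extend to~$X'$. By Theorem~\ref{graded}, the variety~$X'$ has at least two non-isomorphic additive actions.
\end{example}

\end{document}
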